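\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}{\mathbf}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantum simulators at the tunneling limit -- realizable bands and optimal arrays of tunnel-coupled traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much tunneling a static array of traps can provide at a given spacing $d$ and band gap $\Delta$. The low-lying bands of every lattice, in any dimension and with arbitrary spin-dependent and gauge potentials, obey a positivity condition. For a single band in one dimension this condition is also sufficient: explicit multi-component lattices approximate every analytic dispersion that meets it. We obtain a bandwidth limit that is sharp at every gap and that no square array of Gaussian spots attains. In planar Bravais lattices it becomes $|J|\le4\Delta\exp(-d\sqrt{2m\Delta}/\hbar)$ to leading order, with optimal constant. As an application, we find the exact range of tunneling energies for which a purely nearest-neighbor Hubbard band can be designed.
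\end{abstract}

\maketitle

\section{Introduction}

Tunnel-coupled optical tweezers have grown from double wells \cite{Kaufman,Murmann} into programmable Hubbard chains and plaquettes \cite{Spar,Yan}. Sturm, Schlosser, Walser, and Birkl \cite{Sturm} proposed microlens arrays as a route to large systems of this kind. Their central finding is that single-site control is compatible with useful tunneling. For Gaussian spots at a spacing of $1.7\,\mu$m, they computed tunneling energies between $1.5$ and $18.6$~Hz for the bosonic alkalis. Hubbard parameters of Gaussian arrays can now be calculated and optimized for general geometries \cite{Wall,Wei}, and fast modulators make much richer potentials conceivable \cite{Deters}. These calculations treat particular families of traps. They leave open what the best possible array would achieve.

Complementary information comes from spectral theory. Decay rates in a gap are classical \cite{Kohn,Combes}. For scalar potentials in one dimension, the possible spectra are known \cite{MO}, and conformal mappings give many estimates on them \cite{Korotyaev}. The closest earlier result is Ref.~\cite{OneGap}. It shows that, among scalar one-dimensional potentials with a given first gap, the one-gap (Lam\'e) potentials have the smallest effective mass and the largest peak group velocity. We claim no novelty for the optimality of the Lam\'e lattice within that class.

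In this article, we solve the design problem without those restrictions. We derive one condition that the low-lying bands of every lattice must satisfy, whatever its dimension, spot shape, internal structure, or gauge field. We then show that a single band in one dimension is subject to no further condition, and we give the realizing potentials in closed form. This replaces the case study of Ref.~\cite{Sturm} by sharp limits for all static lattices. In contrast to the scalar one-dimensional theory, the argument needs no transfer matrix, and it covers asymmetric and non-monotonic bands.

Section~\ref{sec:setup} introduces the potentials and the positivity condition. Section~\ref{sec:bands} classifies the realizable bands and treats the ideal Hubbard chain. Section~\ref{sec:limits} derives the limits on tunneling and evaluates them for the parameters of Ref.~\cite{Sturm}. Section~\ref{sec:outlook} concludes. The proofs are given in the appendices.

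\section{Optical potential and band structure}
\label{sec:setup}

We use units with $\hbar^2/2m=1$ and consider an atom with finitely many internal states,
\begin{equation}
\hat H=\bigl[-i\nabla-\vec A(\vec x)\bigr]^2+V(\vec x).
\label{eq:H}
\end{equation}
The potential $V$ and the components of $\vec A$ are bounded Hermitian matrices. They are periodic in $D$ directions and arbitrary in the others, so that light sheets and nonseparable beams are included. The unit cell may contain any number of traps. The Bloch operators are $\hat H(\vec k)=e^{-i\vec k\cdot\vec x}\hat He^{i\vec k\cdot\vec x}$.

We choose the zero of energy such that the negative spectrum of $\hat H(\vec k)$ consists of a bounded number of eigenvalues. We write them as $\epsilon_n(\vec k)=-\kappa_n(\vec k)^2$ with $\kappa_n>0$, and set $\kappa_n=0$ otherwise.

Let $G\vec e$ be a reciprocal lattice vector with $|\vec e|=1$. The bands are $G$-periodic along the line $\vec k=\vec k_0+k\vec e$. We call $d=2\pi/G$ the spacing and $E_R=\pi^2/d^2$ the recoil energy of this line. For a chain, or an axis of a square lattice, $d$ is the lattice constant. With $\langle\cdot\rangle$ denoting the average over one period in $k$, we define
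\begin{equation}
c_j=\Bigl\langle e^{ijdk}\sum_n\frac{\sinh(jd\kappa_n)}{jd}\Bigr\rangle,\quad
c_0=\Bigl\langle\sum_n\kappa_n\Bigr\rangle .
\label{eq:c}
\end{equation}
Our basic result is the following (cf.\ appendix~\ref{app:pos}). \emph{For every Hamilton operator \eqref{eq:H}, the sequence $c_j$ is positive definite:}
\begin{equation}
\sum_{j,l}\bar z_j\,c_{j-l}\,z_l\ge0
\label{eq:pos}
\end{equation}
\emph{for all finite complex sequences $z_j$. The same holds for any lattice vector $\vec R$ if we set $d=|\vec R|$, replace $dk$ by $\vec k\cdot\vec R$, and average over the Brillouin zone.}

In particular, $|c_1|\le c_0$. The weight $\sinh(d\kappa)$ is exponentially large for a large gap. The band must therefore be exponentially flat for its Fourier coefficient to respect this bound.

For one band, $2Gc_j$ is the integral of $e^{ijd(k+iy)}$ over one period of the region $|y|<\kappa(k)$. Equation~\eqref{eq:pos} thus says that this region is a quadrature domain \cite{AS,GS} of a positive measure on the real axis.

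\section{Realizable bands}
\label{sec:bands}

Hubbard simulators need an isolated lowest band. From now on, exactly one band $\epsilon=-\kappa^2$ lies below zero, within $[-\Delta-W,-\Delta]$. Here $W$ is its width and $\Delta>0$ is the gap. Unless stated otherwise, both refer to the chosen line. Such a band is real analytic.

We call a dispersion \emph{realizable} if it is a uniform limit of lowest bands of one-dimensional operators \eqref{eq:H} of period $d$ that have no other spectrum below zero. The realizable bands are classified as follows (cf.\ appendices~\ref{app:par} and \ref{app:con}). \emph{For a positive, real-analytic, $G$-periodic function $\kappa(k)$, three properties are equivalent:}

(a) \emph{The band $-\kappa^2$ is realizable.}

(b) \emph{It satisfies \eq{eq:pos}.}

(c) \emph{There are a real constant $k_c$, a period $\tau>0$, and a $\tau$-periodic positive measure $w$ of mass $\pi/d$ per period, such that the graph of $\kappa$ is traced out by}
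\begin{equation}
\begin{aligned}
\kappa(u)&=\int\sech(u-s)\,dw(s),\\
k(u)&=k_c+\int\bigl[\tanh(u-s)+\tanh s\bigr]\,dw(s).
\end{aligned}
\label{eq:par}
\end{equation}
By section~\ref{sec:setup}, the lowest band of any lattice in any dimension has the form \eqref{eq:par} along each line considered there.

The realization is explicit. Suppose that $w$ has weights $w_a$ at $M$ distinct points $u_a\in[0,\tau)$. Define
\begin{equation}
p(u)=k_c+\int\Bigl[\tanh\frac{u-s}{2}+\tanh s\Bigr]dw(s)
\label{eq:p}
\end{equation}
and $p_a=p(u_a)$. Take $M$ internal states with $A_{ab}=p_a\delta_{ab}$ and
\begin{equation}
V_{ab}(x)=-2\sqrt{w_aw_b}\sum_{n\in\mathbb Z}
\frac{(p_a-p_b+nG)\,e^{-inGx}}{\sinh(u_a-u_b+n\tau)},
\label{eq:design}
\end{equation}
where the term with $a=b$ and $n=0$ is read as $p'(u_a)$. This lattice has exactly the lowest band \eqref{eq:par} and no other negative spectrum. General measures are approximated by discretizing $w$.

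As an example, consider the kinetic term of the ideal Hubbard chain, $\epsilon(k)=-\Delta_0-2J\cos kd$, with $0<2J<\Delta_0$ and $\Delta_0\ge E_R$. \emph{It is realizable if and only if}
\begin{equation}
J\le J_\text{nn}=\max_{\eta>0}\frac{\eta^2-\Delta_0}{2\cosh\eta d}
\label{eq:nn}
\end{equation}
(cf.\ appendix~\ref{app:nn}). For large $\xi=d\sqrt{\Delta_0}$, the maximum lies near $\eta d=\xi+1$, and $J_\text{nn}\simeq2\Delta_0e^{-\xi}/(e\xi)$. This is smaller by a factor $2e\xi$ than the limit found below for unrestricted bands. For $J>J_\text{nn}$, no static design can eliminate all longer-range tunneling.

\section{Limits to experimental feasibility}
\label{sec:limits}

How much could be gained by replacing the Gaussian spots of Ref.~\cite{Sturm} with any other light field? We first identify an optimal potential, then bound the Hubbard parameter $J$, and finally drop periodicity.

\subsection{Light field}

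Let $\AGM(a,b)$ be the arithmetic-geometric mean, the common limit of the iteration $(a,b)\to((a+b)/2,\sqrt{ab})$. \emph{Every isolated lowest band satisfies}
\begin{equation}
\AGM\bigl(\sqrt W,\sqrt{W+\Delta}\bigr)\le\sqrt{E_R}
\label{eq:agm}
\end{equation}
(cf.\ appendix~\ref{app:bounds}). The left side increases with $W$ and $\Delta$. Hence \eq{eq:agm} defines a maximal width $W_L(\Delta)$, and it remains true if $\Delta$ is replaced by the smaller gap of the full Brillouin zone.

For every $\Delta>0$, equality holds for the case $M=1$ of \eq{eq:design}. Up to constant shifts of energy and momentum, this is
\begin{equation}
V_L(x)=-8E_R\sum_{n\ge1}\frac{n\cos(2\pi nx/d)}{\sinh n\tau},
\label{eq:lame}
\end{equation}
with $\Delta=E_R\vartheta_2^4$ and $W=E_R\vartheta_4^4$. The Jacobi theta constants have the nome $e^{-\tau}$. Equation~\eqref{eq:lame} is the Lam\'e potential, an array of identical $\sech^2$ wells \cite{Dunne}. In the plane, $V_L(x)+V_L(y)$ gives equality along the axes. Appendix~\ref{app:bounds} establishes two further statements.

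First, \emph{the group velocity along the line is, at every energy, at most that of the Lam\'e lattice with the same $d$ and $\Delta$.} This extends the velocity bound of Ref.~\cite{OneGap} to all dimensions, internal structures, and gauge fields.

Second, \emph{no uniform square array of Gaussian spots attains equality in \eq{eq:agm} along an axis through $\vec k=0$.} At equal spacing and gap, the lattice $V_L(x)+V_L(y)$ therefore has a strictly wider band along this axis than the in-plane potential of Ref.~\cite{Sturm}, for any waist and depth. We have not computed the size of this difference, and it need not be large.

Diffraction does not affect the validity of \eq{eq:agm}, but it limits how closely $V_L$ can be made. For $\Delta=25W$, the harmonics of $V_L$ fall off as $1:0.37:0.11:0.03$. With $d=1.7\,\mu$m and a numerical aperture of $0.68$, two of them are transmitted at $1064$~nm and four at $532$~nm.

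\subsection{Bose-Hubbard parameters}

Consider any planar Bravais lattice with nearest-neighbor distance $d$, and let $\Delta$ be the gap of the full Brillouin zone. The tunneling energy for a nearest-neighbor vector $\vec R$ is $J=-\langle\epsilon(\vec k)e^{-i\vec k\cdot\vec R}\rangle$. With units restored, $\xi=d\sqrt{2m\Delta}/\hbar$, and \emph{for large $\xi$}
\begin{equation}
|J|\le4\Delta\,e^{-\xi}\Bigl[1+O\bigl(\xi e^{-(\sqrt3-1)\xi}\bigr)\Bigr].
\label{eq:J}
\end{equation}
\emph{The error term is uniform in $V$ and $\vec A$, and the constant $4$ cannot be lowered.} Barrier shaping, auxiliary traps with levels above the gap, and spin-orbit coupling are all covered.

For a prescribed ratio $r=\Delta/W$, \eq{eq:agm} becomes
\begin{equation}
W\le\frac{E_R}{\AGM(1,\sqrt{1+r})^2}.
\label{eq:ratio}
\end{equation}
Table~\ref{table} evaluates this formula, using the customary estimate $J\approx W/4$ along an axis. For $^{87}$Rb, the value $J/h=1.5$~Hz of Ref.~\cite{Sturm} permits an in-plane gap of at most about $1.35$~kHz. If a gap of $25$ bandwidths suffices, the optimum is $7.1$~Hz. The interaction strength would have to be raised accordingly to retain $U/J$.

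\begin{table}
\begin{ruledtabular}
\begin{tabular}{ll|r|r|r|r}
Parameter & & $^7$Li & $^{23}$Na & $^{41}$K & $^{87}$Rb\\
\hline
$E_R/h$ & [Hz] & 2460 & 751 & 421 & 199\\
$J/h$ of Ref.~\cite{Sturm} & [Hz] & 18.6 & 3.5 & 2.3 & 1.5\\
largest $\Delta/h$ at this $J$ & [kHz] & 16.7 & 5.9 & 3.2 & 1.35\\
largest $W/4h$, $r=100$ & [Hz] & 33.8 & 10.3 & 5.8 & 2.7\\
largest $W/4h$, $r=25$ & [Hz] & 88 & 27 & 15 & 7.1
\end{tabular}
\end{ruledtabular}
\caption{Limits for bosonic alkalis at $d=1.7\,\mu$m. The last three rows follow from \eq{eq:ratio} and refer to the in-plane motion along an axis of a square lattice.}
\label{table}
\end{table}

\subsection{Non-periodic arrays}

The same exponent governs arrays with defects, ring junctions, and molecular geometries. Let $\hat H$ be given by \eq{eq:H} without periodicity, with its spectrum in $[-\Delta-W,-\Delta]\cup[0,\infty)$. Let $\hat\Pi$ project onto the lower part. Consider two regions with indicator functions $\chi_1,\chi_2$ at distance $\ell$, with $\xi=\ell\sqrt\Delta\ge2$.

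We define the orbitals $\varphi_i$ as normalized eigenvectors of $\hat\Pi\chi_i\hat\Pi$ with eigenvalues $\lambda_i\ge1/2$. Each region thus holds at least half of its orbital. \emph{The matrix element $J_{12}=-\langle\varphi_1|\hat H+\Delta|\varphi_2\rangle$ obeys}
\begin{equation}
\frac{|J_{12}|}{\Delta}\le15\,e^{-\xi}+y^2e^{y},\qquad y=\frac{\xi W}{2\Delta}
\label{eq:local}
\end{equation}
(cf.\ appendix~\ref{app:local}). The last term is of second order in the bandwidth. Unlike \eq{eq:J}, this bound is not claimed to have the best constant.

\section{Conclusions and Outlook}
\label{sec:outlook}

We have found a positivity condition on the low-lying bands of all static lattices and shown that it characterizes the isolated lowest bands realizable in one dimension. It fixes the best trade-off between spacing, gap, and tunneling. It also gives the exact range of the ideal Hubbard chain.

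Three directions follow from this work. 1) Our converse uses internal states and, in general, a limit. The corresponding classification for scalar potentials in the plane, in particular under a diffraction limit, remains open. 2) The bounds concern static potentials and the lowest bands. A scheme that exceeds them must use another resource, such as driving or excited bands. 3) Appendix~\ref{app:pos} applies equally to $N$ bosons with bounded interactions on a ring of circumference $L$, with $k$ proportional to the enclosed flux. Here $\vec e=(1,\dots,1)/\sqrt N$ and $d=L/\sqrt N$, and the trial spaces are taken symmetric. Equation~\eqref{eq:agm} then bounds the flux dependence of a gapped many-body ground state, which could be tested in the ring lattices of Ref.~\cite{Sturm}.

\appendix

\section{Positivity condition}
\label{app:pos}

We first treat finite matrices. The contour argument is in the spirit of the proof of the Bessis--Moussa--Villani conjecture \cite{Stahl,Eremenko}; see Ref.~\cite{Heinavaara} for related positive measures of linear pencils.

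Let $Q(k)=k^2+2kP+B$ with Hermitian $N\times N$ matrices $P$ and $B$, and let $-\kappa_n(k)^2$ be its negative eigenvalues. We claim that
\begin{equation}
R\mapsto\int_{\mathbb R}e^{iRk}\sum_n\frac{\sinh R\kappa_n(k)}{R}\,dk
\label{eq:lemma}
\end{equation}
is a positive definite function on $\mathbb R$.

Let $X$ be the disjoint union of the compact Riemann surfaces of the irreducible factors of $\det[Q(k)+\kappa^2]$, counted with multiplicity. Fix $0<v<1$ and put $q=k-iv\kappa$. The determinant has the leading part $(k^2+\kappa^2)^N$, so neither $k$ nor $q$ is constant on any component of $X$. Consider
\begin{equation}
\Omega=\{0<\Im k<v\Re\kappa\}\subset X .
\end{equation}

On $\Omega$, both $k$ and $\kappa$ are bounded. To see this, take the expectation value of $Q(k)+\kappa^2$ in a normalized null vector. This gives $(k+a)^2+\kappa^2=b$, with real $a,b$ bounded in terms of $\|P\|$ and $\|B\|$. Let $\sigma=\Im k/\Re\kappa<v$. The imaginary part yields $\Im\kappa=-\sigma(\Re k+a)$, and the real part then reads
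\begin{equation}
(1-\sigma^2)\bigl[(\Re k+a)^2+(\Re\kappa)^2\bigr]=b .
\end{equation}

The boundary of $\Omega$ consists of finitely many analytic arcs, which we divide into $\Gamma_0$ and $\Gamma_1$. On $\Gamma_0$, $k$ is real and $\Re\kappa>0$. As $Q(k)$ is Hermitian there, $\Gamma_0$ is the union of the graphs of the positive $\kappa_n(k)$. It is oriented by $dk>0$, since $\Omega$ lies on the side $\Im k>0$. On the remainder $\Gamma_1$, $q$ is real and $\Re\kappa\ge0$. It is oriented by $dq<0$, since $\Omega$ lies on the side $\Im q<0$. Cauchy's theorem gives
\begin{equation}
\int_{\Gamma_0}\kappa e^{iRq}\,dq=\int_{\Gamma_1}\kappa e^{iRq}\,|dq| .
\label{eq:cauchy}
\end{equation}
For $R\ne0$, we have the identity
\begin{multline}
\kappa e^{iRq}dq=e^{iRk}\,\frac{e^{vR\kappa}-1}{vR}\,dk\\
+d\Bigl[\frac{\kappa e^{iRq}}{iR}-\frac{e^{iRq}-e^{iRk}}{ivR^2}\Bigr].
\label{eq:parts}
\end{multline}
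The bracket vanishes at the ends of the graphs, where $\kappa=0$. Averaging \eq{eq:cauchy} with its complex conjugate at $-R$, we find
\begin{equation}
\int e^{iRk}\sum_n\frac{\sinh vR\kappa_n}{vR}\,dk
=\int_{\Gamma_1}e^{iRq}\,\Re\kappa\,|dq| .
\end{equation}
The right side is the Fourier transform of a positive measure. The limit $v\to1$ proves the claim.

We now pass to \eq{eq:H}, beginning with the Brillouin zone average. Plane waves in the periodic directions, multiplied by smooth compactly supported spinors in the others, span a form core. Fix $\eta>0$. By continuity and compactness, some finite-dimensional subspace $\mathcal F$ of this core has Ritz values that reproduce all $\kappa_n(\vec k)$ within $\eta$ throughout one zone. Let $\mathcal F_L$ be the sum of the spaces $e^{-i\vec G\cdot\vec x}\mathcal F$ over reciprocal lattice vectors with $|\vec G|\le L$.

By the min-max principle, the approximate $\kappa_n$ obtained from $\mathcal F_L$ never exceed the exact ones. They are accurate within $\eta$ on all zones shifted by $|\vec G|\le L$. They vanish for $|\vec k|>L+\text{const}$, since the momenta in $\mathcal F_L$ are at most $L+\text{const}$ and $\vec A$ and $V$ are bounded.

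Along each line parallel to $\vec R$, the compression of $\hat H(\vec k)$ to $\mathcal F_L$ has the form $Q(k)$. We evaluate \eq{eq:lemma} at $R=j|\vec R|$, integrate over the transverse momenta, and divide by the volume of the ball $|\vec k|\le L$. The resulting sequence is positive definite. The boundary shell contributes $O(1/L)$, so the limits $L\to\infty$ and $\eta\to0$ give \eq{eq:pos}. For a single line, we use only multiples of $G\vec e$ in $\mathcal F_L$ and omit the transverse integral.

\section{Parametrization of the band}
\label{app:par}

Appendix~\ref{app:pos} and uniform convergence show that (a) implies (b). Here we show that (b) implies (c).

Let $\gamma$ be the curve $q=k-i\kappa(k)$ with real $k$. It lies in the lower half plane. Since $\Re(dq/dk)=1$, the map $k\mapsto q$ is invertible in a thin strip around the real axis. Hence $\kappa=F(q)$ near $\gamma$, with $F$ holomorphic and $G$-periodic. Define
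\begin{equation}
a_j=\frac1G\int_\gamma F(q)\,e^{ijdq}\,dq ,
\end{equation}
integrated over one period. Equation~\eqref{eq:parts} with $v=1$ gives
\begin{equation}
a_0=c_0,\qquad a_j+\bar a_{-j}=2c_j .
\label{eq:ac}
\end{equation}

In the variable $\zeta=e^{-idq}$, the curve $\gamma$ is a Jordan curve around the origin inside the unit disk. Cauchy's formula splits $F=F_++F_-$. The part $F_+$ is holomorphic on and below $\gamma$, with the expansion $\sum_{j\ge0}a_j\zeta^j$ at $\zeta=0$. The part $F_-$ is holomorphic on and above $\gamma$, and equals $\sum_{j>0}a_{-j}\zeta^{-j}$ for $|\zeta|\ge1$. By \eq{eq:ac},
\begin{equation}
F_+(q)=C(q)-\overline{F_-(\bar q)},\quad C=c_0+2\sum_{j>0}c_j\zeta^j .
\end{equation}
By Herglotz's theorem, (b) implies that $C$ is holomorphic with $\Re C\ge0$ for $\Im q<0$. Thus $F$ extends to the whole strip $\mathcal D$ between $\gamma$ and the real axis. On the real axis, $F-C=F_-(q)-\overline{F_-(\bar q)}$ is continuous and purely imaginary. On $\gamma$, $F$ is positive. The minimum principle on the annulus $\mathcal D/G\mathbb Z$ gives $\Re F>0$ in $\mathcal D$.

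Let $q(u)$ map $0<\Im u<\pi/2$ conformally onto $\mathcal D$, taking the real axis to $\gamma$, with $q(u+\tau)=q(u)+G$. The function $\kappa(u)=F(q(u))$ is real for real $u$. By reflection, it extends to $|\Im u|<\pi/2$ with positive real part. As a function of $e^u$, it maps the right half plane into itself and is real on the positive axis. Its Herglotz representation therefore reads
\begin{equation}
\kappa(u)=\alpha e^u+\beta e^{-u}+\int\sech(u-s)\,dw(s),
\end{equation}
with unique $\alpha,\beta\ge0$ and a unique positive measure $w$. Periodicity forces $\alpha=\beta=0$ and makes $w$ periodic.

Define $\tilde k(u)$ by the second line of \eq{eq:par} and set $\tilde q=\tilde k-i\kappa$. We have
\begin{equation}
\tanh u-i\sech u=\tanh\frac{u-i\pi/2}{2}.
\label{eq:half}
\end{equation}
Consequently $\tilde q$ is holomorphic up to $\Im u=\pi/2$ and real there, while $\Im\tilde q=-\kappa$ on the real axis. The periodic harmonic functions $\Im q$ and $\Im\tilde q$ have the same boundary values. Hence $q=\tilde q$ for a suitable $k_c$, which proves \eq{eq:par}. Finally, $k(u+\tau)-k(u)$ telescopes to twice the mass of $w$ per period, so this mass is $G/2=\pi/d$.

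\section{Construction of the potential}
\label{app:con}

We show that (c) implies (a). The method is a Baker--Akhiezer construction \cite{Krichever}, carried out in momentum space. For other finite-band matrix potentials, see Ref.~\cite{Gesztesy}.

First let $w$ consist of only $N$ weights $w_\alpha$ at distinct points $u_\alpha$. Define $\kappa$, $k$, and $p$ by Eqs.~\eqref{eq:par} and \eqref{eq:p}, and put $p_\alpha=p(u_\alpha)$ and
\begin{equation}
Y_{\alpha\beta}=2\sqrt{w_\alpha w_\beta}\,\frac{p_\alpha-p_\beta}{\sinh(u_\alpha-u_\beta)},
\end{equation}
with $Y_{\alpha\alpha}=2w_\alpha p'(u_\alpha)$. For $\phi_\alpha=\sqrt{w_\alpha}\sech(u-u_\alpha)$, we claim that
\begin{equation}
\bigl[(k-p_\alpha)^2+\kappa^2\bigr]\phi_\alpha=\sum_\beta Y_{\alpha\beta}\phi_\beta
\label{eq:eig}
\end{equation}
for all complex $u$.

Write $u=y+i\pi/2$. Then $\phi_\alpha=-i\sqrt{w_\alpha}/\sinh(y-u_\alpha)$, and $k-i\kappa=p(y)$ by \eq{eq:half}. The function $k+i\kappa$ has simple poles at $y=u_\beta$ with residues $2w_\beta$. The bracket in \eq{eq:eig} factorizes as $[p(y)-p_\alpha][k+i\kappa-p_\alpha]$, so the left side has only simple poles. Its residue at $y=u_\beta$ is $-i\sqrt{w_\beta}\,Y_{\alpha\beta}$, including the case $\beta=\alpha$. The right side has the same residues. Both sides change sign under $y\to y+i\pi$ and decay for $\Re y\to\pm\infty$. They agree by Liouville's theorem.

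Thus $Q(k)=\operatorname{diag}(k-p_\alpha)^2-Y$ has the eigenvalue $-\kappa(u)^2$ at $k=k(u)$. For real $y$, $\kappa$ is imaginary and $k=\text{const}+\sum_\beta w_\beta\coth(y-u_\beta)$. This function takes every real value between each pair of adjacent points $u_\beta$. For every real $k$, we obtain $N-1$ eigenvectors with nonnegative eigenvalues. They are linearly independent, because $1/\sinh(y_\mu-u_\alpha)$ is a rescaled Cauchy matrix. So $Q(k)$ has at most one negative eigenvalue.

Now take the points $u_\alpha=u_a+n\tau$ with $\alpha=(a,n)$ and $|n|\le L$, and let $L\to\infty$. All sums converge exponentially. The entries of $Q(k)$ converge, \eq{eq:eig} persists, and $p_{(a,n)}=p_a+nG$. The limit still has at most one negative eigenvalue. Otherwise, it would be negative on a two-dimensional space of finitely supported vectors, and so would the finite matrices for large $L$.

In the basis $e^{-inGx}|a\rangle$, the limit is the Bloch operator of the lattice \eqref{eq:design}. For real $u$, the vector $\phi$ decays exponentially and $k(u)$ increases through all of $\mathbb R$. The lowest band is therefore given by \eq{eq:par}.

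A general $w$ is a weak limit of periodic discrete measures with the same period and mass. The functions $\kappa(u)$ and $k(u)$ then converge uniformly on the real axis. Since $k'(u)$ is positive and periodic, $\kappa(k)$ converges uniformly as well.

\section{Bandwidth, velocity, and tunneling energy}
\label{app:bounds}

\emph{Bandwidth.} By \eq{eq:par}, $\kappa(u)/\sqrt{E_R}$ is an average of translates of
\begin{equation}
S(u)=\sum_n\sech(u-n\tau)=\vartheta_3^2\dn(\vartheta_3^2u),
\end{equation}
where the Jacobi function has the parameter $\vartheta_4^4/\vartheta_3^4$. This classical identity follows by comparing periods and poles. The function $S$ has one maximum $\vartheta_3^2$ and one minimum $\vartheta_2^2$ per period. Hence
\begin{equation}
W+\Delta\le E_R\vartheta_3^4,\qquad\Delta\ge E_R\vartheta_2^4 .
\end{equation}
Jacobi's identity $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$ gives $W\le E_R\vartheta_4^4$. Gauss's identity $\AGM(\vartheta_3^2,\vartheta_4^2)=1$ \cite{Borwein} now proves \eq{eq:agm}.

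Equality holds precisely when $w$ has one point per period. The corresponding lattice \eqref{eq:lame} has $W=E_R\vartheta_4^4$ and a gap of at least $E_R\vartheta_2^4$. By \eq{eq:agm}, its gap equals this value, which takes every positive value as $\tau$ varies. The modular transformation to the nome $e^{-\pi^2/\tau}$ yields
\begin{equation}
W_L=16\Delta e^{-\xi}\bigl[1+O(\xi e^{-\xi})\bigr],\qquad\xi=d\sqrt\Delta .
\label{eq:WL}
\end{equation}

\emph{Velocity.} We use a majorant argument of the type familiar from Bernstein inequalities. Let $\kappa_L,k_L$ belong to the Lam\'e lattice with the given $d$ and $\Delta$. The function $\kappa_L(u)$ maps the strip $0<\Im u<\pi/2$, modulo its period, conformally onto the right half plane slit along $[\sqrt\Delta,\sqrt{\Delta+W_L}]$. Define $h(\kappa_L)=\Im k_L$, with $h=0$ on the slit. Then $h$ is subharmonic in the right half plane, and $0\le h(\kappa)\le\Re\kappa$.

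For any other band with the same $d$ and $\Delta$, the real values of $\kappa$ lie in the slit, because $W\le W_L$. The periodic subharmonic function $h(\kappa(u))-\Im k(u)$ thus vanishes for real $u$. It is bounded above by $\Re\kappa-\Im k=-\Im q$, which tends to zero for $\Im u\to\pi/2$. So it is nonpositive. Its normal derivative on the real axis gives $|d\kappa/dk|\le|d\kappa_L/dk_L|$ at equal values of $\kappa$.

\emph{Gaussian arrays.} Let $V(x,y)$ be a smooth scalar potential on a square lattice, with $\vec A=0$ and positive ground state $\psi_0$. Suppose that equality holds in \eq{eq:agm} along $k_y=0$. As in Leggett's variational argument \cite{Leggett}, we use trial functions $\psi_0f(x)$. They define a one-dimensional lattice with ground-state density $\int\psi_0^2\,dy$ and the same ground-state energy. By the min-max principle, its width and gap satisfy $W'\ge W$ and $W'+\Delta'\ge W+\Delta$.

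The choice $f=e^{ikx}$ shows $W'\le E_R$, whereas $W+\Delta>E_R$. Hence $\Delta'>0$, and \eq{eq:agm} forces $W'=W$. At the top of the band, the trial function is then an exact eigenfunction:
\begin{equation}
f''+2(\partial_x\ln\psi_0)f'=-Wf .
\end{equation}
Since $f'$ cannot vanish on an interval, $\partial_x\ln\psi_0$ is independent of $y$. So $\psi_0$ factorizes and $\partial_x\partial_yV=0$. A square array of Gaussian spots has $V=-V_0g(x)g(y)$ with non-constant $g$, which violates this condition.

\emph{Tunneling energy.} A planar Bravais lattice has a basis of vectors of length at least $d$ that enclose an angle between $60^\circ$ and $120^\circ$. Lines along the two reciprocal basis vectors therefore have spacings of at least $\sqrt3d/2$. Any two momenta can be joined by two such lines. By \eq{eq:WL}, the full width is $W=O(\Delta e^{-\sqrt3\xi/2})$.

We insert the expansion
\begin{equation}
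\sinh d\kappa=\sinh\xi+\frac{d\cosh\xi}{2\sqrt\Delta}(\kappa^2-\Delta)
+O\Bigl(\frac{d^2W^2e^\xi}{\Delta}\Bigr)
\end{equation}
into $|c_1|\le c_0\le\sqrt{\Delta+W}$ for the vector $\vec R$. This gives
\begin{equation}
|J|\le\frac{2\sqrt{\Delta(\Delta+W)}}{\cosh\xi}+O\Bigl(\frac{\xi W^2}{\Delta}\Bigr),
\end{equation}
and hence \eq{eq:J}. For large $\xi$, the Lam\'e band approaches a cosine \cite{Dunne}, so that $J\simeq W_L/4$. The full gap of $V_L(x)+V_L(y)$ differs from that of $V_L$ only by $W_L$. This lattice thus attains \eq{eq:J} asymptotically.

\section{Nearest-neighbor band}
\label{app:nn}

Suppose that $\kappa^2=\Delta_0+2J\cos kd$ is realizable. This relation between $\kappa(u)$ and $k(u)$ continues to $0<\Im u<\pi/2$, where $\Re\kappa$ and $\Im k$ are positive. Every horizontal line in this strip contains a point with $\Re k=0$. There $k=i\eta$ and
\begin{equation}
\sqrt{\Delta_0+2J\cosh\eta d}-\eta=-\Im q .
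\end{equation}
The right side tends to zero for $\Im u\to\pi/2$, while the left side diverges for $\eta\to\infty$. Hence $\eta^2=\Delta_0+2J\cosh\eta d$ for some $\eta>0$, which implies \eq{eq:nn}.

Conversely, let $J\le J_\text{nn}$, and let $\eta_*$ be the smallest positive root of this equation. It does not exceed the maximizer $y/d$ in \eq{eq:nn}, which obeys $y^2-2y\coth y=\Delta_0d^2\ge\pi^2$. This requires $y>4.2$, and so
\begin{equation}
2\Delta_0d^2-y^2=y(y-4\coth y)>0 .
\end{equation}
Thus $\eta_*^2<2\Delta_0$, or $2J\cosh\eta_*d<\Delta_0$. In the strip $|\Im k|<\eta_*$, the function $\kappa(k)$ is therefore holomorphic, with $\Re\kappa>0$ and $|\kappa|\le\eta_*$.

For $-\eta_*<\Im q<0$, the map $k\mapsto q+i\kappa(k)$ sends this strip into a compact subset of itself. By the Schwarz--Pick lemma, it has a unique fixed point $k(q)$, which is holomorphic in $q$. The function $\kappa(k(q))$ continues $F$ from $\gamma$ to $-\eta_*<\Im q<0$ with positive real part. On the line $\Im q=-\delta$, the Fourier coefficients of $\Re F$ are $(a_je^{-jd\delta}+\bar a_{-j}e^{jd\delta})/2$, and they form a positive definite sequence. The limit $\delta\to0$ and \eq{eq:ac} give (b).

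\section{Non-periodic arrays}
\label{app:local}

We follow the wave-equation method of Ref.~\cite{CGT}. Solutions of $\partial_t^2\psi=-\hat H\psi$ propagate with at most unit speed. Therefore
\begin{equation}
\langle\chi_1\varphi_1|\cos(t\sqrt{\hat H})|\chi_2\varphi_2\rangle=0,\qquad0\le t\le\ell .
\end{equation}
We have $\hat\Pi\chi_i\varphi_i=\lambda_i\varphi_i$, and the orthogonal remainder has the squared norm $\lambda_i(1-\lambda_i)\le\lambda_i^2$. On that remainder, the cosine has norm at most one. With $\hat K^2=-\hat H$ on the range of $\hat\Pi$, it follows that
\begin{equation}
|\langle\varphi_1|\cosh t\hat K|\varphi_2\rangle|\le1,\qquad0\le t\le\ell .
\end{equation}
Choose $t=\ell-1/\sqrt\Delta$ and
\begin{equation}
g(E)=\frac{\cosh\ell\sqrt E}{\cosh\xi}-\frac{\cosh t\sqrt E}{\cosh(\xi-1)} .
\end{equation}
Then $g(\Delta)=0$ and $|\langle\varphi_1|g(\hat K^2)|\varphi_2\rangle|\le2(1+e)e^{-\xi}$. Since $s\tanh s$ has slope at least one for $s\ge1$, we have $g'(\Delta)\ge1/(2\Delta)$. On $[\Delta,\Delta+W]$, the second derivative of each of the two fractions lies between $0$ and $\ell^2e^y/(4\Delta)$, with $y$ as in \eq{eq:local}. The same bound thus holds for $|g''|$. Taylor's theorem gives
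\begin{equation}
|J_{12}|\le2\Delta\Bigl[2(1+e)e^{-\xi}+\frac{W^2\ell^2e^y}{8\Delta}\Bigr],
\end{equation}
which implies \eq{eq:local}.

\end{document}
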